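\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{note}{Remark}
\newtheorem{pty}{Property}
\newcommand{\F}{\mathbb{F}}

\title{Exact-Repair MSR Codes for Distributed Storage: The Threshold $d=2k-3$ and the Cost of Symbol Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimum storage regenerating (MSR) code spreads a file over $n$ nodes so that any $k$ of them determine the file, and a lost node can be rebuilt from $\beta$ symbols sent by each of any $d$ others. Each node holds $\alpha=r\beta$ symbols, where $r=d-k+1$. Shah, Rashmi, Kumar and Ramchandran proved that for $r\ge2$, a linear exact-repair MSR code with $\beta=1$ must have $d\ge 2k-3$. The known scalar constructions for general $k$ need $d\ge 2k-2$. For arbitrary $\beta$, the best general lower bound on $\alpha$ is of the form $\exp(\Theta(k/r))$.

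This paper has two principal results: (a) an explicit code with $\beta=1$ and $d=2k-3$, for every $k\ge4$ and every $n>d$, that repairs any node exactly from any $d$ others, and (b) a proof that every linear exact-repair MSR code with $r\ge2$ satisfies $\alpha\ge r^{(d-1)/(2r)}$. For $\beta=1$, the inequality in (b) is the condition $d\ge2k-3$, which by (a) is the exact threshold for scalar codes. For general $\beta$, it gains a factor of order $\log r$ in the exponent over the bound of Alrabiah and Guruswami. Together with known constructions, it shows that the least possible $\log\alpha$ at $n=d+1$ is $\Theta\!\left(\frac dr\log r\right)$, uniformly in $k$ and $d$. The sharp constant in this estimate remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A distributed storage system has to serve a file when some of its nodes are unavailable, and it has to replace the nodes that it loses. The regenerating codes of Dimakis et al.~\cite{Dimakis} address both tasks. A file of $B$ symbols from a finite field $\F_q$ is encoded onto $n$ nodes, with $\alpha$ symbols on each. A data-collector must be able to \emph{reconstruct} the file from any $k$ nodes. A failed node must be open to \emph{repair} from any $d$ helper nodes, $k\le d\le n-1$, each of which sends $\beta$ symbols. The repair is \emph{exact} if it returns the very symbols that were lost.

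Storage is least when $B=k\alpha$, in which case the code is maximum distance separable (MDS). The cut-set bound then reads $\beta\ge\alpha/(d-k+1)$, and codes that meet it are called minimum storage regenerating (MSR) codes. Their parameters are
\begin{equation}\label{eq:msr}
r=d-k+1,\qquad \alpha=r\beta,\qquad B=k\alpha .
\end{equation}
When $r=1$, any scalar MDS code is an MSR code. We assume $r\ge2$ throughout.

\subsection{The Role of the Parameter $\beta$}

Once $k$ and $d$ are fixed, \eqref{eq:msr} leaves only $\beta$ free. Codes with $\beta=1$ are called \emph{scalar}, and codes with $\beta>1$ are said to use \emph{symbol extension}. The node size $\alpha$ is also known as the sub-packetization. Small values of $\beta$ are preferred, since they allow small files to be stored and keep the encoding and repair matrices small.

Shah, Rashmi, Kumar and Ramchandran~\cite{SRKR} showed that linear, scalar, exact-repair MSR codes do not exist for $d<2k-3$. Their theorem raises two questions. Is $2k-3$ the true threshold? And below the threshold, how large must $\beta$ be?

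\subsection{Results of the Present Paper}

We answer the first question completely, and the second up to a constant factor in $\log\alpha$.
\begin{itemize}
\item We construct an explicit scalar MSR code with $d=2k-3$, for every $k\ge4$ and every $n>d$. Any node can be repaired exactly from any $d$ others, and any field with $q\ge 3rn+2$ may be used. Hence linear, scalar, exact-repair MSR codes exist if and only if $d\ge2k-3$.
\item We prove that every linear, exact-repair MSR code satisfies
\begin{equation}\label{eq:main}
k\ \le\ r+2+2r\log_r\beta,\qquad\text{equivalently,}\qquad \alpha\ \ge\ r^{\frac{d-1}{2r}} .
\end{equation}
This holds over every field, even if only the systematic nodes are to be repaired. At $\beta=1$ it is the theorem of~\cite{SRKR}, and the construction above meets it with equality.
\item As a consequence, the least sub-packetization of a linear, exact-repair MSR code with $n=d+1$ satisfies $\log\alpha=\Theta\!\left(\frac dr\log r\right)$, with absolute constants.
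\end{itemize}
Alrabiah and Guruswami~\cite{AG} conjecture that $k\le(r+1)\log_r\alpha+O(1)$. Inequality~\eqref{eq:main} has this form with $2r$ in place of $r+1$. We do not prove the conjecture itself.

Section~\ref{sec:prior} reviews earlier work and Section~\ref{sec:notation} fixes the notation. The code is presented in Section~\ref{sec:code} and the non-existence result in Section~\ref{sec:nonexist}. Section~\ref{sec:conclusion} concludes the paper.

\section{Prior Work}\label{sec:prior}

Scalar codes for $d=n-1\ge2k-1$ were built by interference alignment in~\cite{SRKR,Suh}. The product-matrix construction~\cite{PM} covers all $d\ge2k-2$ and all $n$. On the remaining line $d=2k-3$, the smallest case $[n=6,\ k=4,\ d=5]$ is known to be achievable with $\beta=1$; see~\cite{Wu}. We are not aware of an earlier scalar MSR code with $d=2k-3$ and $k\ge5$.

With symbol extension, all parameters become achievable. Wang, Tamo and Bruck~\cite{WTB} repair the systematic nodes with $\alpha=r^{\lceil k/(r+1)\rceil}$ when $d=n-1$. Li, Wang, Hu and Ye~\cite{LWHY} repair all nodes with
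\begin{equation}\label{eq:lwhy}
\alpha=r^{\lceil n/(r+1)\rceil}
\end{equation}
for every $k<d<n$. Duursma and Wang~\cite{DW} generalize the product-matrix code to obtain values of $\alpha$ that do not depend on $n$, and infinite families of their codes are shown to exist in~\cite{WangEtAl}. At $d=2k-3$, the codes of~\cite{LWHY} have $\alpha\ge r^2$ and those of~\cite{DW,WangEtAl} have $\alpha=r(2r-1)$. The code given here has $\alpha=r$.

Lower bounds for arbitrary $\beta$ start from a reduction of Tamo, Wang and Bruck~\cite{TWB}, which turns the interference alignment conditions into conditions on a family of subspaces. Goparaju, Tamo and Calderbank~\cite{GTC} used it to prove $\log\alpha=\Omega(\sqrt{k/r})$. Huang, Parampalli and Xian~\cite{HPX} refined their argument, and also gave a bound on $k$ that is quadratic in $\alpha$ and returns $k\le r+2$ in the scalar case. The strongest general bound known to us is that of Alrabiah and Guruswami~\cite{AG},
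\begin{equation}\label{eq:ag}
\alpha\ \ge\ \left(\frac{r^2}{r^2-r+1}\right)^{(k-1)/2}.
\end{equation}
It is stated for $d=n-1$, and applies to every $d$ on discarding all but $d+1$ nodes. The logarithm of the right side is of order $k/r$, against $(n/r)\log r$ in~\eqref{eq:lwhy}, and the problem of closing this gap is raised in~\cite{AG}.

Sharper results are available in special situations. For optimal-access codes, in which helpers send stored symbols without combining them, lower bounds of the form $r^{\Omega(k/r)}$ are proved in~\cite{TWB,BVK}. For $r=2$ and $\alpha=4$, Ihringer~\cite{Ihringer} determines the largest subspace family, which gives $k\le7$. In that case~\eqref{eq:main} gives only $k\le8$.

\section{Setting and Notation}\label{sec:notation}

We follow the notation of~\cite{SRKR}. All codes are linear over $\F_q$, in both encoding and repair. For a message $\underline{u}\in\F_q^{k\alpha}$, node $m$ stores $\underline{u}^t\mathbf{G}^{(m)}$, where $\mathbf{G}^{(m)}$ is a $(k\alpha\times\alpha)$ matrix. We cut this matrix into $k$ square blocks $G^{(m)}_1,\dots,G^{(m)}_k$, called its \emph{components}, and cut any other matrix with $k\alpha$ rows in the same way.

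By the reconstruction property, a change of basis of the message space makes any chosen $k$ nodes \emph{systematic}. We number them $1,\dots,k$, so that $G^{(\ell)}_\ell=I_\alpha$ and $G^{(\ell)}_i=0$ for $i\ne\ell\le k$. The other nodes are \emph{parity} nodes. To help repair node $\ell$, node $m$ sends the symbols $\underline{u}^t\mathbf{G}^{(m)}\Theta^{(m,\ell)}$ for some $(\alpha\times\beta)$ matrix $\Theta^{(m,\ell)}$. We refer to the columns of $\mathbf{G}^{(m)}\Theta^{(m,\ell)}$ as the vectors that it passes.

\section{Construction of a Scalar MSR Code for $d=2k-3$}\label{sec:code}

With $\beta=1$ and $d=2k-3$, the parameters are
\[
k=r+2,\qquad d=2r+1,\qquad \alpha=r,\qquad B=r(r+2).
\]
The code assigns a line in the plane to each node. The message is a pair of polynomials in two variables, and a node stores one combination of the two, restricted to its line. A helper sends the value of what it stores at the point where its line meets that of the failed node. We start with an example, then give the general code, and finally extend it to $d>2k-3$.

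\subsection{An Example}

Take $[n=8,\ k=5,\ d=7]$, so that $\alpha=3$ and $B=15$, and work over $\F_{17}$. The $15$ message symbols are the coefficients of two polynomials $a(x,y)$ and $b(x,y)$ of degree at most $2$, and of one homogeneous quadratic $h(x,y)$. Put $P=a+yh$ and $Q=b-xh$.

Let $\lambda_1,\dots,\lambda_8$ be the non-squares $3,5,6,7,10,11,12,14$ of $\F_{17}$. Node $m$ is given the line $y=\lambda_mx+\lambda_m^{-1}-\lambda_m^2$, and it stores the restriction $f_m(x)$ of $P+\lambda_mQ$ to this line. For node $1$, the line is $y=3x+14$, on which
\[
P+3Q=a+3b+(y-3x)h=a+3b+14h .
\]
The cubic terms have cancelled, so $f_1$ has only three coefficients.

Now let node $1$ fail, and let $g_1(x)=Q(x,3x+14)$. The line of node $2$ is $y=5x+16$, which meets that of node $1$ at $x=16$. Node $2$ therefore sends
\[
f_2(16)=f_1(16)+(5-3)\,g_1(16).
\]
Every other helper likewise sends a value of $f_1$ plus a multiple of a value of $g_1$. Thus all the interference is aligned within the four coefficients of $g_1$. The replacement node has seven equations in the $3+4$ coefficients of $f_1$ and $g_1$. Theorem~\ref{thm:repair} will show that they are independent, because a product of nine non-squares cannot equal $1$.

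\subsection{The General Code for $d=2k-3$}

\subsubsection{Design of the Code}

Choose distinct non-zero elements $\lambda_1,\dots,\lambda_n$ of $\F_q$ such that
\begin{align}
\lambda_i\lambda_j\lambda_m&\ne1 &&\text{for all distinct } i,j,m, \label{eq:c1}\\
\lambda_\ell^{\,r-1}\prod_{m\in D}\lambda_m&\ne1 &&\text{for all $\ell$ and all $D$ with $\ell\notin D$, $|D|=2r+1$.}\label{eq:c2}
\end{align}
If $q\ge3rn+2$ and $\omega$ is a primitive element, then $\lambda_m=\omega^m$ is such a choice. Indeed, each product above is then $\omega^e$ with $1\le e\le 3rn<q-1$.

Let $c_m=\lambda_m^{-1}-\lambda_m^2$, and let $L_m$ be the line $y=\lambda_mx+c_m$. For $m\ne\ell$, the lines $L_m$ and $L_\ell$ meet in one point $p_{m\ell}$, whose first coordinate is
\begin{equation}\label{eq:meet}
x_{m\ell}=\frac{c_\ell-c_m}{\lambda_m-\lambda_\ell}=\lambda_m+\lambda_\ell+\frac1{\lambda_m\lambda_\ell}.
\end{equation}
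For distinct $i,j,m$ we have $x_{im}-x_{jm}=(\lambda_i-\lambda_j)\left(1-(\lambda_i\lambda_j\lambda_m)^{-1}\right)$. By~\eqref{eq:c1}, no three of the lines pass through one point.

The message consists of three polynomials $a,b,h\in\F_q[x,y]$. Of these, $a$ and $b$ have total degree at most $r-1$, and $h$ is homogeneous of degree $r-1$ (or zero). The number of coefficients is $2\binom{r+1}2+r=r(r+2)=B$. Define
\[
P=a+yh,\qquad Q=b-xh .
\]
Both have degree at most $r$. Node $m$ stores the coefficients of
\begin{equation}\label{eq:store}
f_m(x)=(P+\lambda_mQ)(x,\ \lambda_mx+c_m)=(a+\lambda_mb+c_mh)(x,\ \lambda_mx+c_m).
\end{equation}
The second expression shows that $\deg f_m\le r-1$, so a node stores $\alpha=r$ symbols.

\subsubsection{Exact-Repair}

When node $\ell$ fails, helper $m$ sends the single symbol $f_m(x_{m\ell})$.

\begin{thm}\label{thm:repair}
The symbols sent by any $d=2r+1$ helpers determine $f_\ell$.
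\end{thm}

\begin{IEEEproof}
Let $g_\ell(x)=Q(x,\lambda_\ell x+c_\ell)$, which has degree at most $r$. Since $p_{m\ell}$ lies on both $L_m$ and $L_\ell$,
\[
f_m(x_{m\ell})=P(p_{m\ell})+\lambda_mQ(p_{m\ell})=f_\ell(x_{m\ell})+(\lambda_m-\lambda_\ell)\,g_\ell(x_{m\ell}).
\]
By~\eqref{eq:meet}, this is the value at $z=\lambda_m$ of the Laurent polynomial
\[
R(z)=f_\ell(X(z))+(z-\lambda_\ell)\,g_\ell(X(z)),\qquad X(z)=z+\lambda_\ell+\frac1{\lambda_\ell z}.
\]
Let $D$ be the set of helpers. By linearity, it is enough to show that $f_\ell=0$ whenever $R(\lambda_m)=0$ for all $m\in D$.

Let $\kappa$ be the coefficient of $x^r$ in $g_\ell$. The powers of $z$ that occur in $R$ lie between $-r$ and $r+1$, and the two extreme powers arise only from the term $\kappa(z-\lambda_\ell)X(z)^r$. Hence $z^rR(z)$ is a polynomial of degree at most $2r+1$, in which the coefficient of $z^{2r+1}$ is $\kappa$ and the constant term is $-\kappa\lambda_\ell^{1-r}$. It vanishes at the $2r+1$ distinct points $\lambda_m$, $m\in D$, and so
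\[
z^rR(z)=\kappa\prod_{m\in D}(z-\lambda_m).
\]
Comparing constant terms gives $\kappa\lambda_\ell^{1-r}=\kappa\prod_{m\in D}\lambda_m$. By~\eqref{eq:c2}, $\kappa=0$, and therefore $R=0$.

The substitution $z\mapsto1/(\lambda_\ell z)$ leaves $X(z)$ unchanged. Thus
\[
0=R(z)-R\!\left(\frac1{\lambda_\ell z}\right)=\left(z-\frac1{\lambda_\ell z}\right)g_\ell(X(z)).
\]
It follows that $g_\ell(X(z))=0$, and then that $f_\ell(X(z))=0$. Since $X(z)$ is not constant, $f_\ell=0$.
\end{IEEEproof}

\subsubsection{Data Reconstruction (MDS Property)}

\begin{thm}\label{thm:recon}
The contents of any $k=r+2$ nodes determine the message.
\end{thm}

\begin{IEEEproof}
By linearity, it is enough to show that the message is zero if $f_m=0$ for all $m$ in a set $K$ of $r+2$ nodes. For distinct $i,m\in K$, both $P+\lambda_iQ$ and $P+\lambda_mQ$ vanish at $p_{im}$. As $\lambda_i\ne\lambda_m$, both $P$ and $Q$ vanish there.

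Each line $L_m$, $m\in K$, contains $r+1$ distinct points of this kind. The restrictions of $P$ and $Q$ to $L_m$ have degree at most $r$, so they are zero polynomials. This means that $P$ and $Q$ are divisible by $y-\lambda_mx-c_m$ for each of the $r+2$ indices $m\in K$. Their degrees are at most $r$, so $P=Q=0$. Finally, $yh$ is the part of $P$ of degree $r$. Hence $h=0$, and then $a=b=0$.
\end{IEEEproof}

\begin{note}
The first step of this proof is the pairwise decoupling used to decode product-matrix codes~\cite{PM}. The second is interpolation on the intersection points of lines, as in~\cite{ChungYao}. The other ingredients come from classical geometry. The expression $P\,dx+Q\,dy$ is the usual affine form of a section of $\Omega^1_{\mathbb{P}^2}(r+1)$, and a node stores its pull-back to a line. The points $(\lambda_m,c_m)$ lie on a nodal cubic, whose group law accounts for the products in~\eqref{eq:c1} and~\eqref{eq:c2}.
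\end{note}

\subsection{The Code for $d\ge2k-3$}

The remaining parameters follow by the shortening technique of~\cite{SRKR}.

\begin{cor}\label{cor:short}
Let $n>d>k$ and $i=d-2k+3\ge0$. Over every field with $q\ge3r(n+i)+2$, there is an explicit, linear, scalar $[n,k,d]$ MSR code that repairs every node exactly.
\end{cor}

\begin{IEEEproof}
We have $k+i=r+2$ and $d+i=2r+1$, so Theorems~\ref{thm:repair} and~\ref{thm:recon} provide an $[n+i,\ k+i,\ d+i]$ code. Keep only the messages for which $i$ fixed nodes store zeros, and delete these nodes. By the MDS property, the messages kept form a space of dimension $k\alpha$. A data-collector or a replacement node can supply the contribution of the deleted nodes itself, since it is zero. Hence $k$ nodes suffice for reconstruction and $d$ for repair.
\end{IEEEproof}

\subsection{Analysis of the Code}

\paragraph{Field Size} The requirement $q\ge3rn+2$ holds for all characteristics alike, and can often be relaxed. Suppose that $e$ divides $q-1$ but not $3r$, and that $q-1\ge en$. With $\lambda_m=\omega^{1+em}$, the products in~\eqref{eq:c1} and~\eqref{eq:c2} have exponents congruent to $3$ and $3r$ modulo $e$, so neither equals $1$. For odd $r$, every odd $q\ge2n+1$ will therefore do, as in the example.

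\paragraph{Complexity} A helper evaluates one polynomial of degree less than $r$, at a point that does not depend on the other helpers. The replacement node solves one $(d\times d)$ linear system. A data-collector solves $\binom k2$ systems of size $(2\times2)$ and then interpolates $P$ and $Q$.

\section{Non-Existence of Linear, Exact-Repair MSR Codes for $\alpha<r^{(d-1)/(2r)}$}\label{sec:nonexist}

We now allow any $\beta\ge1$. Only the $k$ systematic nodes and $r$ parity nodes, numbered $k+1,\dots,k+r$, will be used. We assume that these $d+1$ nodes have the MDS property, and that each systematic node can be repaired exactly from the other $d$. Nothing is assumed about the repair of parity nodes.

\subsection{Additional Notation}

Write $V=\F_q^\alpha$. For a parity node $m$ and a systematic node $\ell$, let $S^{(m,\ell)}\subseteq V$ be the column space of $\Theta^{(m,\ell)}$. The $i$th components of the vectors passed by node $m$ then span $G^{(m)}_iS^{(m,\ell)}$. We identify an $(\alpha\times\alpha)$ matrix $\psi$ with the map that it defines on $V$, and write $\psi|_W$ for its restriction to a subspace $W$.

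\subsection{Approach}

The proof has three steps.
\begin{enumerate}
\item Interference alignment yields $k-1$ subspaces $H_1,\dots,H_{k-1}$ of dimension $\beta$. Each can be moved to $r$ independent positions by maps that preserve all the others. This step is due to~\cite{SRKR,TWB}, and we prove it for completeness.
\item We consider the maps that preserve $H_1,\dots,H_t$. These are the maps studied by Alrabiah and Guruswami~\cite{AG}, who show that the dimension of the space they form falls by a factor of about $1-1/r$ with each new subspace. On $H_t$ itself, the dimension falls by the much larger factor $1/r$.
\item The new step is to add up these larger, localized losses. We keep a nested chain of subspaces of $V$, move part of $H_t$ one level down the chain at step $t$, and weight the levels by powers of $r$. The changes at the different levels then telescope.
\end{enumerate}

\subsection{Deduced Properties}

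\begin{pty}[Interference Alignment~\cite{SRKR}]\label{pty:ia}
For $1\le i\le k<m\le k+r$, the matrix $G^{(m)}_i$ is non-singular. For each systematic node $\ell$, the spaces $S^{(m,\ell)}$ have dimension $\beta$, and
\begin{enumerate}
\item[(a)] $V=\bigoplus_{m=k+1}^{k+r}G^{(m)}_\ell S^{(m,\ell)}$,
\item[(b)] for $i\ne\ell$, the space $G^{(m)}_iS^{(m,\ell)}$ is the same for all parity nodes $m$.
\end{enumerate}
\end{pty}

\begin{IEEEproof}
Reconstruction from node $m$ and the systematic nodes other than $i$ requires $G^{(m)}_i$ to be non-singular.

Let the columns of $\Gamma$ be the $r\beta=\alpha$ vectors passed by the parity nodes to repair node $\ell$. Exact repair means that $\mathbf{G}^{(\ell)}=\Gamma C+\Delta$, where $C$ is an $(\alpha\times\alpha)$ matrix and the columns of $\Delta$ are combinations of the vectors passed by the systematic helpers. The component $\Delta_\ell$ is zero. For $i\ne\ell$, the component $\Delta_i$ comes from node $i$ alone and has rank at most $\beta$.

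The $\ell$th component of the equation is $\Gamma_\ell C=I_\alpha$. So $\Gamma_\ell$ and $C$ are non-singular, which gives (a) and $\dim S^{(m,\ell)}=\beta$. For $i\ne\ell$, the $i$th component gives $\Gamma_i=-\Delta_iC^{-1}$, a matrix of rank at most $\beta$. Its column space contains each of the $\beta$-dimensional spaces $G^{(m)}_iS^{(m,\ell)}$, and (b) follows.
\end{IEEEproof}

\begin{pty}[The Subspace Family~\cite{TWB}]\label{pty:family}
There are subspaces $H_1,\dots,H_{k-1}$ of $V$ of dimension $\beta$, and non-singular matrices $\Phi_{i,j}$ for $1\le i\le k-1$ and $1\le j\le r$, such that
\begin{equation}\label{eq:family}
V=\bigoplus_{j=1}^r\Phi_{i,j}H_i,\qquad\qquad \Phi_{i,j}H_\ell=H_\ell\quad\text{for }\ell\ne i .
\end{equation}
\end{pty}

\begin{IEEEproof}
For $\ell\le k-1$, let $H_\ell=G^{(m)}_kS^{(m,\ell)}$. By Property~\ref{pty:ia}(b), this does not depend on $m$. Put
\[
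T_{i,j}=G^{(k+j)}_i\left(G^{(k+j)}_k\right)^{-1},\qquad \Phi_{i,j}=T_{i,1}^{-1}T_{i,j}.
\]
Then $T_{i,j}H_\ell=G^{(k+j)}_iS^{(k+j,\ell)}$. For $\ell\ne i$ these $r$ spaces coincide, and for $\ell=i$ their direct sum is $V$. Applying $T_{i,1}^{-1}$ gives~\eqref{eq:family}.
\end{IEEEproof}

\begin{defn}
For $0\le t\le k-1$, let $\mathcal{A}_t$ be the vector space of all $(\alpha\times\alpha)$ matrices $\psi$ such that $\psi H_i\subseteq H_i$ for every $i\le t$. For a subspace $W\subseteq V$, let
\[
\rho_t(W)=\dim\{\psi|_W:\ \psi\in\mathcal{A}_t\}.
\]
\end{defn}

Clearly $\rho_0(V)=\alpha^2$ and $\rho_t(\{0\})=0$. Since $\mathcal{A}_t$ contains the identity,
\begin{equation}\label{eq:one}
\rho_t(W)\ge1\quad\text{whenever } W\ne\{0\}.
\end{equation}
The next two properties compare $\rho_t$ with $\rho_{t-1}$, for $1\le t\le k-1$. The first uses multiplication by the $\Phi_{t,j}$ to produce independent maps, as in~\cite{GTC,AG}.

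\begin{pty}[Loss Inside $H_t$]\label{pty:inside}
If $K\subseteq H_t$, then $\rho_{t-1}(K)\ge r\,\rho_t(K)$.
\end{pty}

\begin{IEEEproof}
Let $\mathcal{E}=\{\psi|_K:\psi\in\mathcal{A}_t\}$. Each $\Phi_{t,j}$ preserves $H_1,\dots,H_{t-1}$, so $\Phi_{t,j}\mathcal{A}_t\subseteq\mathcal{A}_{t-1}$. The $r$ spaces $\Phi_{t,j}\mathcal{E}$ thus consist of restrictions to $K$ of members of $\mathcal{A}_{t-1}$, and each has dimension $\rho_t(K)$. The maps in $\Phi_{t,j}\mathcal{E}$ take their values in $\Phi_{t,j}H_t$. By~\eqref{eq:family}, the sum of the spaces $\Phi_{t,j}\mathcal{E}$ is direct.
\end{IEEEproof}

\begin{pty}[No Gain Elsewhere]\label{pty:outside}
If $K$, $K'$ and $W$ are subspaces with $K\subseteq W\cap K'$, then
\[
\rho_t(W+K')-\rho_t(K')\ \le\ \rho_{t-1}(W)-\rho_{t-1}(K).
\]
\end{pty}

\begin{IEEEproof}
A map on $W+K'$ that vanishes on $K'$ is determined by its restriction to $W$. By the rank--nullity theorem, the left side is therefore the dimension of
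\[
\{\psi|_W:\ \psi\in\mathcal{A}_t,\ \psi K'=\{0\}\}.
\]
Similarly, the right side is the dimension of
\[
\{\psi|_W:\ \psi\in\mathcal{A}_{t-1},\ \psi K=\{0\}\}.
\]
The first space lies in the second, because $\mathcal{A}_t\subseteq\mathcal{A}_{t-1}$ and $K\subseteq K'$.
\end{IEEEproof}

\subsection{Proof of Non-existence}

The scalar case shows the idea. Here the $H_t$ are lines in $\F_q^r$, and we follow the number $\rho_t(H_1+\dots+H_t)$ as $t$ grows. If $H_t$ lies outside the span of the earlier lines, which can happen at most $r$ times, the number rises by at most $1$. If it lies inside, Properties~\ref{pty:inside} and~\ref{pty:outside} show that the number falls by at least $r-1$. By~\eqref{eq:one}, this can happen at most once. Hence $k-1\le r+1$, which is the condition $d\ge2k-3$. For general $\beta$, we replace the single span by a chain of subspaces.

\begin{defn}
A \emph{chain} is a sequence $\mathcal{W}=(W_0\subseteq W_1\subseteq\cdots)$ of subspaces of $V$ with $W_j=V$ for all large $j$. Its \emph{cost} at step $t$ is
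\begin{equation}\label{eq:cost}
C_t(\mathcal{W})=\sum_{j\ge0}\left(\frac{\beta\,\rho_t(W_j)}{r^{j+1}}+\alpha-\dim W_j\right).
\end{equation}
\end{defn}

The series converges, since its tail is geometric.

\begin{lem}\label{lem:step}
Let $1\le t\le k-1$ and let $\mathcal{W}$ be a chain. Then the subspaces
\[
W'_j=W_j+(H_t\cap W_{j+1}),\qquad j\ge0,
\]
form a chain $\mathcal{W}'$, and $C_t(\mathcal{W}')\le C_{t-1}(\mathcal{W})-\beta$.
\end{lem}

\begin{IEEEproof}
We have $W_j\subseteq W'_j\subseteq W_{j+1}$, so $\mathcal{W}'$ is a chain. Put $K_j=H_t\cap W_j$. Then $W'_j=W_j+K_{j+1}$ and $W_j\cap K_{j+1}=K_j$, which gives
\begin{equation}\label{eq:dim}
\dim W'_j=\dim W_j+\dim K_{j+1}-\dim K_j .
\end{equation}
Apply Property~\ref{pty:outside} with $W=W_j$, $K=K_j$ and $K'=K_{j+1}$, and then Property~\ref{pty:inside} to $K_{j+1}$. We obtain
\begin{equation}\label{eq:rho}
\rho_t(W'_j)\ \le\ \rho_{t-1}(W_j)-\rho_{t-1}(K_j)+\frac1r\,\rho_{t-1}(K_{j+1}).
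\end{equation}
Now define
\[
e_j=\frac{\beta\,\rho_{t-1}(K_j)}{r^{j+1}}-\dim K_j .
\]
By~\eqref{eq:dim} and~\eqref{eq:rho}, the $j$th term of $C_t(\mathcal{W}')$ is at most the $j$th term of $C_{t-1}(\mathcal{W})$ plus $e_{j+1}-e_j$. For large $j$ we have $K_j=H_t$, so $e_j$ tends to $-\beta$. Summing over $j$,
\[
C_t(\mathcal{W}')\ \le\ C_{t-1}(\mathcal{W})-\beta-e_0 .
\]
It remains to check that $e_0\ge0$. If $K_0=\{0\}$, then $e_0=0$. Otherwise, Property~\ref{pty:inside} and~\eqref{eq:one} give $\rho_{t-1}(K_0)\ge r$, and so $e_0\ge\beta-\dim K_0\ge0$.
\end{IEEEproof}

\begin{thm}\label{thm:main}
Let $r=d-k+1\ge2$. Consider a linear MDS code with $\alpha=r\beta$, in which each systematic node can be repaired exactly with $\beta$ symbols from each of the other systematic nodes and from each of $r$ fixed parity nodes. Then for every integer $s\ge0$,
\begin{equation}\label{eq:fine}
k\ \le\ r+2+r\left(s+\frac{\beta^2r^{-s}-1}{r-1}\right).
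\end{equation}
In particular, $k\le r+2+2r\log_r\beta$, that is, $\alpha\ge r^{(d-1)/(2r)}$.
\end{thm}

\begin{IEEEproof}
Start with the chain $\mathcal{W}$ in which $W_j=\{0\}$ for $j\le s$ and $W_j=V$ for $j>s$. Its cost at step $0$ is
\[
C_0(\mathcal{W})=(s+1)\alpha+\sum_{j>s}\frac{\beta\alpha^2}{r^{j+1}}=\beta\left((s+1)r+\frac{\beta^2r^{1-s}}{r-1}\right).
\]
Applying Lemma~\ref{lem:step} for $t=1,\dots,k-1$ in turn, we reach a chain $\mathcal{W}^*$ with
\[
C_{k-1}(\mathcal{W}^*)\le C_0(\mathcal{W})-(k-1)\beta .
\]
On the other hand, the $j$th term of~\eqref{eq:cost} is always at least $\beta/r^{j+1}$. This follows from~\eqref{eq:one} if $W_j\ne\{0\}$, and the term equals $\alpha$ if $W_j=\{0\}$. Hence $C_{k-1}(\mathcal{W}^*)\ge\beta/(r-1)$. Dividing by $\beta$, we get
\[
k-1\ \le\ (s+1)r+\frac{\beta^2r^{1-s}-1}{r-1}\ =\ (s+1)r+1+r\,\frac{\beta^2r^{-s}-1}{r-1},
\]
which is~\eqref{eq:fine}.

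Now choose $s=\lfloor\log_r\beta^2\rfloor$, so that $x=\beta^2r^{-s}$ lies in $[1,r)$. The concavity of the logarithm gives $(x-1)/(r-1)\le\log_rx$. Thus the bracket in~\eqref{eq:fine} is at most $s+\log_rx=2\log_r\beta$. Finally, $d-1=k+r-2$ and $\log_r\alpha=1+\log_r\beta$, so the resulting inequality is the same as $d-1\le2r\log_r\alpha$.
\end{IEEEproof}

\subsection{Consequences}

\begin{cor}\label{cor:scalar}
Let $n>d>k$. A linear, exact-repair $[n,k,d]$ MSR code with $\beta=1$ exists over some finite field if and only if $d\ge2k-3$.
\end{cor}

\begin{IEEEproof}
For $\beta=1$, Theorem~\ref{thm:main} gives $k\le r+2$, that is, $d\ge2k-3$. The converse is Corollary~\ref{cor:short}.
\end{IEEEproof}

\begin{cor}\label{cor:order}
For $d>k$, let $\alpha_{\min}$ be the least $\alpha$ for which a linear, exact-repair $[d+1,k,d]$ MSR code exists over some finite field. Then
\[
\frac{d-1}{2r}\ \le\ \log_r\alpha_{\min}\ \le\ \left\lceil\frac{d+1}{r+1}\right\rceil .
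\]
In particular, $\frac d{4r}\log r\le\log\alpha_{\min}\le\frac{2d}r\log r$.
\end{cor}

\begin{IEEEproof}
The lower bound is Theorem~\ref{thm:main}, and the upper bound is attained by the codes of~\cite{LWHY} with the parameters~\eqref{eq:lwhy}. The last statement follows from $d\ge r\ge2$ and $\lceil(d+1)/(r+1)\rceil\le1+d/(r+1)$.
\end{IEEEproof}

\begin{note}
Theorem~\ref{thm:main} is stronger than~\eqref{eq:ag} for all $k$ and all $r\ge2$. Indeed, $d>k$ and $r^{1/r}>r^2/(r^2-r+1)$. For $r=2$ the latter says that $\sqrt2>4/3$, and for $r\ge3$ it follows from
\[
\frac{r^2}{r^2-r+1}<1+\frac1r<e^{1/r}<r^{1/r}.
\]
The difference is greatest at a fixed rate $R=k/n$ with $d=n-1$. There, the right side of~\eqref{eq:ag} stays bounded as $n$ grows, while Theorem~\ref{thm:main} gives $\alpha\ge n^{\frac1{2(1-R)}-o(1)}$. In view of~\eqref{eq:lwhy}, the least sub-packetization is polynomial in $n$, with an exponent of order $1/(1-R)$.
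\end{note}

\begin{note}
The choice $s=0$ in~\eqref{eq:fine} gives $k\le r+2+\frac r{r-1}(\beta^2-1)$. The value $k=r+2$ is attained for every $\beta$, by taking $\beta$ copies of the code of Section~\ref{sec:code}. Hence the largest possible $k$ is $(1+o(1))r$ whenever $\beta=o(\sqrt r)$. Symbol extension of this size cannot lift the rate above $1/2+o(1)$.
\end{note}

\section{Conclusions}\label{sec:conclusion}

We have given an explicit scalar MSR code for $d=2k-3$ that repairs every node from every set of $d$ helpers. It shows that the non-existence theorem of~\cite{SRKR} is sharp, and it completes the list of parameters $[n,k,d]$ for which linear, scalar, exact-repair MSR codes exist. We have also extended that theorem to all $\beta$, in the form $\alpha\ge r^{(d-1)/(2r)}$. This determines $\log\alpha$, for the best codes with $n=d+1$, to within an absolute constant factor.

The constant itself is not settled. As $d/r$ grows, the ratio of the two bounds in Corollary~\ref{cor:order} tends to $2r/(r+1)$, which is $4/3$ for $r=2$ and is always less than $2$. The conjecture of~\cite{AG} asserts that the upper bound is asymptotically correct, and it remains open.

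\end{document}
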